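\documentclass[11pt,reqno]{amsart}
\usepackage[left=33mm,right=33mm,top=30mm,bottom=32mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\operatorname{Cut}}
\newcommand{\sing}{\operatorname{Sing}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[On the size of the cut locus of weak KAM solutions]{On the size of the cut locus of weak KAM solutions: dense singularities and full Hausdorff dimension}
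\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cut locus of a weak KAM solution on a closed $n$-manifold is a Lebesgue null set, and its singular part is countably $(n-1)$-rectifiable. We show that the whole cut locus need not be rectifiable, and that its codimension can be zero. For every $n\ge4$ we give an explicit real analytic Tonelli Hamiltonian whose unique weak KAM solution has a dense singular set and a cut locus of Hausdorff dimension $n$ in every open set. The proof shows that minimizers are asymptotic to a lacunary subset of an Anosov Aubry set, and that the gaps of this subset produce shocks at all scales. We also prove that every closed Riemannian manifold of dimension $n\ge2$ carries a smooth mechanical Hamiltonian, with a one-point Aubry set, for which the singular set is dense and the cut locus has non-$\sigma$-finite $(n-1)$-dimensional measure in every open set. Hence rectifiability of the cut locus fails in every dimension $n\ge2$.
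\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hamilton--Jacobi equations and the size of the cut locus}

Throughout, $M$ is a closed connected manifold of dimension $n$ and $H:T^*M\to\R$ is a smooth Tonelli Hamiltonian, so that $H_{pp}>0$ and $H$ is superlinear on the fibers. We write $L$ for its Lagrangian and assume that the Ma\~n\'e critical value is $c[H]=0$. The viscosity solutions of
\begin{equation}\label{eq:HJs}\tag{HJ$_s$}
H(q,D\phi(q))=0,\qquad q\in M,
\end{equation}
are the weak KAM solutions of Fathi \cite{Fathi}. A curve $\gamma$ is \emph{calibrated} for such a solution if
\[
\phi(\gamma(s_2))-\phi(\gamma(s_1))=\int_{s_1}^{s_2}L(\gamma,\dot\gamma)\,ds
\]
for all $s_1<s_2$ in its domain. The \emph{cut time} $\tau_\phi(q)$ is the supremum of the $T\ge0$ for which a calibrated curve on $[0,T]$ starts at $q$, and the \emph{cut locus} is $\cut(\phi)=\{\tau_\phi=0\}$. If $\sing(\phi)$ denotes the set of points where $\phi$ is not differentiable, then
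\begin{equation}\label{eq:incl}
\sing(\phi)\subset\cut(\phi)\subset\overline{\sing(\phi)}.
\end{equation}

The first set in \eqref{eq:incl} is countably $(n-1)$-rectifiable, because $\phi$ is semiconcave \cite[Chapter 4]{CS}. Much less is known about the other two. Cannarsa, Cheng, Hong and Wei \cite{CCHW} characterized cut points by the absence of a semiconvex lower support, gave a variational proof that $\cut(\phi)$ is Lebesgue null, and found several conditions equivalent to its closedness. The rectifiability of cut loci is among the open problems listed in the survey of Cheng and Hong \cite{CH}.

For Cauchy and Dirichlet problems with smooth data the picture is complete. The cut locus is closed and $(n-1)$-rectifiable \cite{CMS,MM}. For the distance from a smooth compact submanifold or boundary the cut time is Lipschitz, and the cut locus has locally finite $\HH^{n-1}$ measure \cite{IT,LN,CR}. The cut locus of a point in a closed analytic Riemannian manifold is even a finite simplicial complex \cite{Buchner}.

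Large cut loci are known to arise from irregular data. The closure of the singular set of the distance from a $C^{1,1}$ curve can have positive measure \cite{MM}, and metrics of finite smoothness can have fractal cut loci \cite{IS}. The distance from a typical compact set has dense singularities \cite{Zam}. Nowhere density of the singular set was asserted in \cite{Rifford}, and Santilli \cite{Santilli} showed that it fails for the distance from suitable irregular hypersurfaces.

Equation \eqref{eq:HJs} has no initial or boundary data. When its solution is unique, the Hamiltonian is the only input, and one may hope that a smooth Hamiltonian, or at least an analytic one, leads to the regular picture. We show that this is not so.

\subsection{A cut locus of full dimension}

Our main result (Theorem~\ref{thm:main}) gives, for each $n\ge4$, a real analytic Hamiltonian of the classical form
\begin{equation}\label{eq:form}
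H(q,p)=\tfrac12|p+\alpha(q)|_g^2-W(q),\qquad d\alpha=0,
\end{equation}
whose weak KAM solution is unique up to constants and satisfies
\[
\overline{\sing(\phi)}=M,\qquad \dim_{\HH}\bigl(\cut(\phi)\cap U\bigr)=n\quad\text{for every nonempty open }U\subset M.
\]
Thus $\phi$ is of class $C^1$ on no open set, and the null set theorem of \cite{CCHW} cannot be improved to any bound on the dimension. Smooth examples with a cut locus of dimension $n$ follow on every closed manifold of dimension $n\ge5$, in particular on $\T^n$ (Corollary~\ref{cor:any}).

The irregularity is created by the dynamics. For $n=4$ the Aubry set is an analytic hypersurface carrying an Anosov flow. A backward calibrated curve approaches it exponentially fast, and feels a potential that decays in time but oscillates faster and faster across the stable direction. We put the two rates in resonance. Along a stable line the solution then resembles
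\[
x\mapsto\min_{\xi}\Bigl\{(x-\xi)^2+c\sum_{j\ge1}\lambda^{-2j}\cos(\lambda^j\xi)\Bigr\},
\]
which is a Hopf--Lax evolution of a Weierstrass function. This formula is only a guide. The proof works directly with the minimizers of the full problem, and it detects cut points by the criterion of \cite{CCHW}.

Several ingredients have precedents. Dense shocks for the Burgers equation with Brownian initial velocity were found by Sinai \cite{Sinai} and by She, Aurell and Frisch \cite{SAF}. Weierstrass-type invariant graphs over hyperbolic systems appear in \cite{KMY}, and Zygmund regularity at a resonance appears in \cite{HK}. The computation of a dimension from the distribution of jumps follows an idea of Jaffard \cite{Jaffard}.

\subsection{Non-rectifiable cut loci on every manifold}

Our second result (Theorem~\ref{thm:smooth}) needs neither chaos nor high dimension. On any closed Riemannian manifold of dimension $n\ge2$ there is a smooth potential $V$, positive except at one point, such that the solution of $\frac12|D\phi|^2=V$ has a dense singular set, and its cut locus has non-$\sigma$-finite $\HH^{n-1}$ measure in every open set. Here $V$ is flat at its zero, so that $C^\infty$-small perturbations near that point can deflect minimizers. The proof combines such perturbations with a Baire category argument. Related uses of these two devices are in \cite{GS} and \cite{Zam}.

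\medskip

To our knowledge, the following results are new:
\begin{enumerate}
\item a weak KAM solution of a real analytic Hamiltonian with a dense singular set and a cut locus of full dimension in every open set (Theorem~\ref{thm:main});
\item cut loci of full dimension for smooth Hamiltonians on all closed manifolds of dimension at least five (Corollary~\ref{cor:any});
\item the failure of rectifiability of $\cut(\phi)$, and of nowhere density of $\sing(\phi)$, for smooth mechanical Hamiltonians on all closed manifolds of dimension at least two (Theorem~\ref{thm:smooth}).
\end{enumerate}
We do not decide whether the dimension can exceed $n-1$ for smooth Hamiltonians when $n=2,3$, or whether rectifiability can fail for analytic ones in these two dimensions.

\medskip

The paper is organized as follows. Section~2 recalls what we need on weak KAM solutions and Hausdorff measures, and proves a lemma on lacunary sums. Section~3 introduces the analytic Hamiltonian, studies its calibrated curves (Lemmas~\ref{lem:apriori}, \ref{lem:compare} and \ref{lem:second}), and computes the dimension of the cut locus (Proposition~\ref{pro:slice}). Section~4 treats mechanical Hamiltonians and is independent of Section~3.

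\section{Preliminaries}

\subsection{Weak KAM solutions and the cut time function}

A weak KAM solution $\phi$ satisfies
\begin{equation}\label{eq:dom}
\phi(\gamma(s_2))-\phi(\gamma(s_1))\le\int_{s_1}^{s_2}L(\gamma,\dot\gamma)\,ds
\end{equation}
for every absolutely continuous curve. A \emph{backward calibrated curve} is a calibrated curve defined on $(-\infty,0]$, and it \emph{ends} at $\gamma(0)$. Its dual arc is $p(s)=L_v(\gamma(s),\dot\gamma(s))$.

\begin{Pro}[\cite{Fathi,CS}]\label{pro:basic}
Let $\phi$ be a weak KAM solution.
\begin{enumerate}
\item $\phi$ is semiconcave with linear modulus. In particular it is differentiable almost everywhere, and its superdifferential $D^+\phi$ is upper semicontinuous.
\item If $\gamma$ is backward calibrated, then $(\gamma,p)$ solves the Hamiltonian system, $H(\gamma,p)=0$, and $p(0)\in D^+\phi(\gamma(0))$. For $s<0$, $\phi$ is differentiable at $\gamma(s)$ with $D\phi(\gamma(s))=p(s)$.
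\item At least one backward calibrated curve ends at each $q\in M$. There is exactly one if and only if $q\notin\sing(\phi)$.
\item The set of backward calibrated curves is compact for $C^1$ convergence on bounded intervals.
\end{enumerate}
\end{Pro}

\begin{Pro}[\cite{CCHW}, see also \cite{CCF}]\label{pro:cut}
Let $\phi$ be a weak KAM solution.
\begin{enumerate}
\item $\tau_\phi$ is upper semicontinuous, and \eqref{eq:incl} holds.
\item $q\notin\cut(\phi)$ if and only if $\phi$ is differentiable at $q$ and, in a chart, there is $C>0$ such that
\[
|p-D\phi(q)|\le C|q'-q|\qquad\text{for all $q'$ near $q$ and all }p\in D^+\phi(q').
\]
\end{enumerate}
\end{Pro}

Statement (2) is the combination of Proposition 3.2 and Theorem 3.2 of \cite{CCHW}. By (1), $\cut(\phi)=\bigcap_k\{\tau_\phi<1/k\}$ is a $G_\delta$ set. Therefore, if $\cut(\phi)$ is dense, then it is residual and $\sing(\phi)$ is dense.

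\subsection{Hausdorff measures}

We use Eilenberg's inequality and the mass transference principle, in the following forms.

\begin{Pro}[{\cite[2.10.25]{Federer}}]\label{pro:eil}
Let $A\subset\R\times\R^{n-1}$, $d\ge0$, and $A_v=\{x:(x,v)\in A\}$. Then
\[
\int^*_{\R^{n-1}}\HH^d(A_v)\,dv\le C(n,d)\,\HH^{n-1+d}(A).
\]
\end{Pro}

\begin{Pro}[\cite{BV}]\label{pro:mtp}
Let $I\subset\R$ be an interval, $x_i\in I$, $r_i\to0^+$ and $0<d<1$. If $\limsup_iB(x_i,r_i^d)$ has full Lebesgue measure in $I$, then $\HH^d\bigl(I\cap\limsup_iB(x_i,r_i)\bigr)=\infty$.
\end{Pro}

\subsection{Lacunary sums}

From now on
\[
\lambda=3+2\sqrt2,\qquad S_J(\xi)=\sum_{j=1}^J\cos(\lambda^j\xi),\qquad \xi\in\R,\ J\ge1 .
\]

\begin{Lem}\label{lem:lac}
The following statements hold.
\begin{enumerate}
\item $|S_J(\xi)-S_J(\xi')|\le2\lambda^J|\xi-\xi'|$.
\item For every bounded interval $I$ and $\theta\in(0,1)$, the set $\{\xi\in I:S_J(\xi)\le-\theta J\}$ has measure at most $C(I)e^{-\theta^2J/4}$.
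\item For $J,k\ge1$, every closed interval of length $3\lambda^{-J}$ contains a closed interval of length at least $2\lambda^{-J-k}$ on which $\cos(\lambda^j\xi)\ge\frac12$ for $J<j\le J+k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Statement (1) follows by differentiation.

For (2) we use a Riesz product. Choose an integrable $\varphi\ge0$ with $\varphi\ge1$ on $I$ and with Fourier transform supported in $[-1,1]$, and put $\beta=\theta/2$. Every nonempty signed sum of distinct powers $\lambda^j$, $j\ge1$, has modulus larger than $1$. Hence
\[
\int\varphi(\xi)\prod_{j=1}^J\bigl(1-\beta\cos(\lambda^j\xi)\bigr)\,d\xi=\int\varphi .
\]
Since $e^v\le(1+v)e^{v^2}$ for $|v|\le\frac12$, we get $\int_Ie^{-\beta S_J}\le e^{\beta^2J}\int\varphi$. Chebyshev's inequality gives (2).

The set $\{\cos(\lambda^j\xi)\ge\frac12\}$ has period $2\pi\lambda^{-j}$ and consists of intervals of length $\frac{2\pi}3\lambda^{-j}$. Any closed interval of length $\frac{8\pi}3\lambda^{-j}$ contains one of them. Since $\lambda>4$ and $2<\frac{2\pi}3<3$, statement (3) follows by induction on $k$.
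\end{proof}

\section{An analytic Hamiltonian with a full-dimensional cut locus}

This section is devoted to the following theorem.

\begin{The}\label{thm:main}
For every $n\ge4$ there are a closed real analytic manifold $M$ of dimension $n$ and a real analytic Tonelli Hamiltonian of the form \eqref{eq:form}, with $c[H]=0$, such that:
\begin{enumerate}
\item the weak KAM solution $\phi$ is unique up to an additive constant;
\item $\sing(\phi)$ is dense and $\cut(\phi)$ is residual in $M$;
\item $\cut(\phi)\cap U$ has Hausdorff dimension $n$ for every nonempty open set $U\subset M$.
\end{enumerate}
\end{The}

We take $n=4$ until the end of the proof.

\subsection{The Hamiltonian}

Put $a=\log\lambda$. Since $\lambda+\lambda^{-1}=6$, the vectors $k_j=(\lambda^j,\lambda^{-j})$, $j\in\Z$, satisfy $k_{j+1}+k_{j-1}=6k_j$. Therefore
\[
\Lambda=\{v\in\R^2:\langle k_j,v\rangle\in2\pi\Z\text{ for all }j\in\Z\}
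\]
is a lattice, and it is invariant under $\operatorname{diag}(\lambda,\lambda^{-1})$. Let $N$ be the quotient of $\R^3\ni(t,x,y)$ by the group generated by the translations of $(x,y)$ by $\Lambda$ and by the map
\[
(t,x,y)\mapsto(t+a,\lambda x,\lambda^{-1}y).
\]
Then $N$ is a closed orientable analytic $3$-manifold, and the vector fields $\partial_t$, $e^t\partial_x$, $e^{-t}\partial_y$ descend to it. The flow of $\partial_t$ is the suspension of a hyperbolic automorphism of $\R^2/\Lambda$. In particular, it has an orbit whose $\omega$-limit set is $N$.

Define
\begin{equation}\label{eq:f}
f(t,x,y)=\sum_{j\in\Z}\kappa(t+ja)\cos(\lambda^jx+\lambda^{-j}y),\qquad\kappa(u)=e^{-\cosh2u}.
\end{equation}
On bounded subsets of $\mathbb C^3$ where $|\operatorname{Im}t|<\pi/8$, the $j$-th term is bounded by $\exp(-c\lambda^{2|j|}+C\lambda^{|j|})$. Hence $f$ is real analytic. It is invariant under the group, so it is a function on $N$. Consequently all its derivatives along $\partial_t$, $e^t\partial_x$, $e^{-t}\partial_y$ are bounded.

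On $M=N\times(\R/\pi\Z)$, with last coordinate $z$, and for small $\eps>0$, we set
\begin{equation}\label{eq:H}
\begin{aligned}
H&=p_t+\frac\eps2p_t^2+\frac12\bigl(e^{2t}p_x^2+e^{-2t}p_y^2+p_z^2\bigr)-V,\\
V&=\frac18\sin^2z+\eps f(t,x,y)\sin^4z .
\end{aligned}
\end{equation}
This has the form \eqref{eq:form} with
\[
g=\eps^{-1}dt^2+e^{-2t}dx^2+e^{2t}dy^2+dz^2,\qquad\alpha=\eps^{-1}dt,\qquad W=V+\frac1{2\eps}.
\]
The Lagrangian is
\[
L=\frac1{2\eps}(\dot t-1)^2+\frac12\bigl(e^{-2t}\dot x^2+e^{2t}\dot y^2+\dot z^2\bigr)+V .
\]
Time is always denoted by $s$. The Hamiltonian system reads
\begin{equation}\label{eq:ode}
\begin{gathered}
\dot t=1+\eps p_t,\qquad\dot x=e^{2t}p_x,\qquad\dot y=e^{-2t}p_y,\qquad\ddot z=V_z,\\
\dot p_t=V_t-e^{2t}p_x^2+e^{-2t}p_y^2,\qquad\dot p_x=V_x,\qquad\dot p_y=V_y .
\end{gathered}
\end{equation}

Up to the end of Lemma~\ref{lem:compare}, the constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend neither on $\eps$ nor on the curves considered. We decrease $\eps$ finitely many times and then keep it fixed. To begin with, we require $V\ge\frac1{16}\sin^2z$. Then $L\ge0$, and $L$ vanishes along the orbits of $\partial_t$ in $\{z=0\}$. Hence $c[H]=0$.

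\begin{Lem}\label{lem:unique}
Every weak KAM solution $\phi$ is constant on $\{z=0\}$. If this constant is $0$, then
\begin{equation}\label{eq:rep}
\phi(q)=\min\Bigl\{\int_{-\infty}^0L(\gamma,\dot\gamma)\,ds:\gamma(0)=q\Bigr\},
\end{equation}
and every backward calibrated curve ending at $q$ attains the minimum. Moreover,
\begin{equation}\label{eq:upper}
0\le\phi\le\tfrac12(1+C\eps)(1-|\cos z|).
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:dom}, $\phi$ is nonincreasing along the orbits of $\partial_t$ in $\{z=0\}$. It is therefore constant on the $\omega$-limit set of each of them, and hence on $\{z=0\}$.

If a curve has finite action on $(-\infty,0]$, then $\sin z(s_k)\to0$ along some sequence $s_k\to-\infty$. Thus $\phi(\gamma(s_k))\to0$, and \eqref{eq:dom} shows that $\phi(\gamma(0))$ is at most the action. A backward calibrated curve has finite action, since $\phi$ is bounded, and it gives equality. This proves \eqref{eq:rep}.

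For \eqref{eq:upper}, take the curve with $\dot t=1$, $\dot x=\dot y=0$, $\dot z=\frac12\sin z$ and $|z(0)|\le\pi/2$. Along it $L\le\frac12(1+C\eps)\dot z\sin z$.
\end{proof}

In the rest of the section $\phi$ is the solution \eqref{eq:rep}. Both $H$ and $\phi$ are invariant under $z\mapsto-z$.

\subsection{Backward calibrated curves}

We lift curves to $\R^4$ in such a way that $t(0)\in[0,a]$. The next lemma describes how they approach $\{z=0\}$.

\begin{Lem}\label{lem:apriori}
Let $\gamma$ be backward calibrated, with $z(0)\notin\pi\Z$. Then the lift can be chosen so that $z(s)\to0$ as $s\to-\infty$, and then $0<|z(s)|\le2\pi/3$ for all $s\le0$. We call $\gamma$ \emph{positive} or \emph{negative} according to the sign of $z$. If $\gamma$ is positive, put
\[
\sigma=\sin z,\qquad\zeta=\log\tan\frac z2,\qquad E=\frac12\dot z^2-\frac18\sin^2z .
\]
Then the following statements hold for $s\le0$.
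\begin{enumerate}
\item $\sigma\asymp\sigma(0)e^{s/2}$, $|E|\le C\eps\sigma^4$, and
\[
\dot\zeta=\Bigl(\frac14+\frac{2E}{\sigma^2}\Bigr)^{1/2}=\frac12+O(\eps e^s),\qquad\dot E=4\eps f\sigma^4\dot\zeta\cos z .
\]
\item $|p_t|\le Ce^s$, $|t-s|\le C$, $|p_x|\le C\eps e^s$ and $|p_y|\le C\eps e^{3s}$.
\item The limit $\xi(\gamma)=\lim_{s\to-\infty}x(s)$ exists, $|x(s)-\xi(\gamma)|\le C\eps e^{3s}$, and $|\dot y|\le C\eps e^s$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $L\ge\frac12(1-C\eps)|\dot z\sin z|$. By Lemma~\ref{lem:unique},
\[
\int_{-\infty}^0|\dot z\sin z|\,ds\le1+C\eps\le\frac32=\int_0^{2\pi/3}\sin u\,du .
\]
Hence $z$ has a limit at $-\infty$. The limit lies in $\pi\Z$ because the action is finite. We normalize it to be $0$, and then $|z|\le2\pi/3$.

The equation for $z$ is
\[
\ddot z=\tfrac14\sin z\cos z\,(1+16\eps f\sin^2z).
\]
Near $-\infty$ it gives $z\ddot z\ge0$, so $z^2$ is convex and nondecreasing there. If $z$ vanished at such a time, it would vanish at all earlier times, and then identically by uniqueness for this equation. Thus $z$ has a sign near $-\infty$, and by symmetry we may take it positive.

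Near $-\infty$ the function $z$ is then convex, with $\dot z>0$ and $\dot z\to0$. In particular $E\to0$. Since $\dot E=4\eps f\dot z\sin^3z\cos z$, we have $|E|\le C\eps z^4\le C\eps\sigma^4$ as long as $\dot z$ stays positive. This bound gives $\dot z^2\ge\frac15\sigma^2>0$. Therefore $\dot z>0$ and $z>0$ on all of $(-\infty,0]$.

Now $\dot\zeta=\dot z/\sigma$, which gives the two formulas in (1) and $\dot\zeta=\frac12+O(\eps\sigma^2)$. Also $\sigma=1/\cosh\zeta\asymp e^\zeta$, because $\zeta\le\frac12\log3$. From $\dot\zeta\ge\frac14$ we obtain $\int_{-\infty}^0\sigma^2\,ds\le C$, and so $\zeta(s)=\zeta(0)+s/2+O(\eps)$. This proves (1).

By \eqref{eq:ode}, $|\dot p_t|\le CL$. Thus $p_t$ has a limit at $-\infty$, and the limit is $0$ because $\frac\eps2p_t^2\le L$. Using \eqref{eq:upper},
\[
|p_t(s)|\le C\int_{-\infty}^sL=C\phi(\gamma(s))\le C\sigma^2\le Ce^s .
\]
Hence $\dot t=1+O(\eps e^s)$ and $|t-s|\le C$.

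It follows that $|V_x|\le C\eps e^s$ and $|V_y|\le C\eps e^{3s}$ along $\gamma$, and along all its translates in $x$ and $y$. Such translations do not change the kinetic part of $L$. Using a translate of $\gamma|_{(-\infty,s]}$ in \eqref{eq:rep}, we get
\[
\phi(\gamma(s)+\eta\,\partial_x)-\phi(\gamma(s))\le C\eps e^s|\eta|,\qquad
\phi(\gamma(s)+\eta\,\partial_y)-\phi(\gamma(s))\le C\eps e^{3s}|\eta|
\]
for all $\eta\in\R$. Since $D\phi(\gamma(s))=p(s)$ for $s<0$, this proves (2). Statement (3) follows from (2) and \eqref{eq:ode}.
\end{proof}

By (3), $\xi(\gamma)$ depends continuously on the lifted positive curve $\gamma$, for locally uniform convergence.

\subsection{Comparison of two calibrated curves}

The next lemma says that the endpoint is an almost Lipschitz function of the label $\xi$, and that a jump of the label forces a comparable jump of the momentum. We use the increasing function $\omega(\rho)=\rho\,(1+\log^+(1/\rho))$, with $\omega(0)=0$.

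\begin{Lem}\label{lem:compare}
Let $\gamma$ and $\tilde\gamma$ be positive curves whose endpoints have the same coordinates $t,y,z$. Denote by $\Delta$ the difference between the values of a quantity along the two curves, at the same time $s$. Then
\begin{align}
|\Delta\xi|&\le C_1\bigl(|\Delta x(0)|+|\Delta p_x(0)|\bigr),\label{eq:compA}\\
|\Delta x(0)|&\le C_1\,\omega(|\Delta\xi|),\label{eq:compB}
\end{align}
where $C_1$ does not depend on the curves.
\end{Lem}

\begin{proof}
Put $\rho=|\Delta\xi|$ and
\[
D=|\Delta p_x(0)|+\sup_{s\le0}\bigl(|\Delta\dot t|+|\Delta\dot y|+|\Delta\dot\zeta|+|\Delta\dot p_x|\bigr).
\]
By Lemma~\ref{lem:apriori}, $D$ is finite. The two curves have the same $\sigma(0)$, so $\sigma$ is comparable along them, and so is $e^t$. Since $\Delta t$, $\Delta y$ and $\Delta\zeta$ vanish at $s=0$,
\begin{equation}\label{eq:c1}
|\Delta t|+|\Delta y|+|\Delta\zeta|+|\Delta p_x|\le D(1+|s|).
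\end{equation}
Integrating $\dot x=e^{2t}p_x$ from $-\infty$, we obtain
\begin{equation}\label{eq:c2}
|\Delta x(s)-\Delta\xi|\le CD(1+|s|)e^{2s}.
\end{equation}

Let $h$ be one of the functions $f$, $f_t$, $e^tf_x$, $e^{-t}f_y$, which are smooth on $N$. By \eqref{eq:c1} and \eqref{eq:c2},
\[
|\Delta h|\le C\min\bigl\{1,\ |\Delta t|+e^{-s}|\Delta x|+e^s|\Delta y|\bigr\}\le Cm(s),
\]
where
\[
m(s)=\min\{1,\rho e^{-s}\}+D(1+|s|)\le(\rho+D)e^{-s}.
\]
Both $\log\sigma$ and $\cos z$ are $1$-Lipschitz functions of $\zeta$. Hence
\begin{equation}\label{eq:c3}
\begin{gathered}
|\Delta V_x|\le C\eps e^sm,\qquad|\Delta V_y|\le C\eps e^{3s}m,\qquad|\Delta V_t|\le C\eps e^{2s}m,\\
|\Delta\dot E|\le C\eps\sigma(0)^4e^{2s}m .
\end{gathered}
\end{equation}

We now bound the four terms in the supremum that defines $D$. Write $\Sigma=\rho+D$, and recall that $p_t$, $p_x$, $p_y$ and $E$ tend to $0$ at $-\infty$.
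\begin{itemize}
\item The first bound in \eqref{eq:c3} gives $|\Delta\dot p_x|\le C\eps\Sigma$.
\item The second gives $|\Delta p_y|\le C\eps\Sigma e^{2s}$. Thus
\[
|\Delta\dot y|\le Ce^{-2s}\bigl(|\Delta p_y|+\eps e^{3s}|\Delta t|\bigr)\le C\eps\Sigma .
\]
\item By \eqref{eq:c1} and the bound on $\Delta p_y$, the differences of $e^{2t}p_x^2$ and of $e^{-2t}p_y^2$ are at most $C\eps\Sigma e^s$. Together with the third bound in \eqref{eq:c3}, this gives $|\Delta\dot p_t|\le C\eps\Sigma e^s$. Hence $|\Delta\dot t|=\eps|\Delta p_t|\le C\eps\Sigma$.
\item The last bound gives $|\Delta E|\le C\eps\Sigma\sigma(0)^4e^s\le C\eps\Sigma\sigma^2$. Thus
\[
|\Delta\dot\zeta|\le C\sigma^{-2}\bigl(|\Delta E|+\eps\sigma^4|\Delta\zeta|\bigr)\le C\eps\Sigma .
\]
\end{itemize}
We conclude that $D\le|\Delta p_x(0)|+C\eps(\rho+D)$. For small $\eps$ this means
\begin{equation}\label{eq:c4}
D\le2|\Delta p_x(0)|+C\eps\rho .
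\end{equation}
By \eqref{eq:c2} at $s=0$, we have $\rho\le|\Delta x(0)|+C|\Delta p_x(0)|+C\eps\rho$. This proves \eqref{eq:compA}.

Finally, $p_x(0)=\int_{-\infty}^0V_x\,ds$, so \eqref{eq:c3} gives
\[
|\Delta p_x(0)|\le C\eps\int_{-\infty}^0e^sm(s)\,ds\le C\eps\bigl(\omega(\rho)+2D\bigr).
\]
Inserting this in \eqref{eq:c4} we get $D\le C\eps\,\omega(\rho)$. Now \eqref{eq:compB} follows from \eqref{eq:c2}.
\end{proof}

From here on $\eps$ is fixed, and constants may depend on it.

\subsection{A second order condition for minimality}

Along a positive curve, $\sigma^4$ decays like $e^{2s}$ as $s\to-\infty$, while $f_{xx}$ grows like $e^{-2s}$. This is the resonance mentioned in the introduction. It makes every scale contribute equally to the second variation, and it restricts the labels of minimizers as follows.

\begin{Lem}\label{lem:second}
Let $Q$ be a compact subset of $\{0\le t\le a,\ 0<z<\pi\}\subset\R^4$. There is $B>0$ such that every positive curve $\gamma$ ending in $Q$ satisfies
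\[
S_J(\xi(\gamma))\le B\qquad\text{for all }J\ge1 .
\]
\end{Lem}

\begin{proof}
Constants in this proof may depend on $Q$. Write $\xi=\xi(\gamma)$. For $0<\eta\le1$, let $\gamma_\pm$ be obtained from $\gamma$ by replacing $x(s)$ with $x(s)\pm\eta\min\{1,|s|\}$. These curves end at $\gamma(0)$. By \eqref{eq:rep}, the sum of their actions minus twice the action of $\gamma$ is nonnegative.

The interval $[-1,0]$ contributes $O(\eta^2)$ to this second difference. On $(-\infty,-1]$ only the potential changes. By \eqref{eq:f} we get
\begin{equation}\label{eq:s1}
0\le C\eta^2+\eps\sum_{j\in\Z}2\bigl(\cos(\lambda^j\eta)-1\bigr)I_j,
\end{equation}
where
\[
I_j=\int_{-\infty}^{-1}\sigma^4\kappa(t+ja)\cos(\lambda^jx+\lambda^{-j}y)\,ds .
\]
The $I_j$ are bounded, so the terms with $j\le0$ add up to $O(\eta^2)$.

Let $j\ge1$. By Lemma~\ref{lem:apriori}, the derivative of $4\zeta-2t$ is $O(e^s)$, and $\sigma=2e^\zeta(1+O(e^s))$. Hence
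\[
\sigma^4e^{-2t}/\dot t=b+O(e^s)
\]
for a number $b=b(\gamma)$, which lies between two positive constants depending only on $Q$. We change variables to $u=t+ja$, so that $e^t=\lambda^{-j}e^u\asymp e^s$. Since $y$ is bounded,
\[
|\lambda^jx+\lambda^{-j}y-\lambda^j\xi|\le C\lambda^je^{2s}+C\lambda^{-j}\le C\lambda^{-j}(1+e^{2u}).
\]
Therefore
\[
I_j=\lambda^{-2j}\int_{-\infty}^{t(-1)+ja}e^{2u}\kappa(u)\Bigl(b\cos(\lambda^j\xi)+O\bigl(\lambda^{-j}(1+e^{2u})\bigr)\Bigr)du .
\]
As $\kappa$ decays faster than any exponential, we obtain
\begin{equation}\label{eq:s2}
I_j=\lambda^{-2j}\bigl(b\kappa_0\cos(\lambda^j\xi)+O(\lambda^{-j})\bigr),\qquad\kappa_0=\int_\R e^{2u}\kappa(u)\,du>0 .
\end{equation}

Now take $\eta=\lambda^{-J}$. By \eqref{eq:s2}, the terms of \eqref{eq:s1} with $j>J$ add up to $O(\eta^2)$. For $1\le j\le J$ we have
\[
2\bigl(\cos(\lambda^j\eta)-1\bigr)\lambda^{-2j}=-\eta^2\bigl(1+O(\lambda^{2(j-J)})\bigr).
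\]
Thus \eqref{eq:s1} becomes $0\le\eta^2\bigl(C-\eps b\kappa_0S_J(\xi)\bigr)$, which is the assertion.
\end{proof}

\subsection{Dimension of the cut locus}

We first work on a single line in the $x$ direction.

\begin{Pro}\label{pro:slice}
Let $I$ be a nondegenerate compact segment parallel to the $x$-axis in $\{0<t<a,\ 0<z<\pi\}$. Suppose that all backward calibrated curves ending in $I$ are positive. Then $\HH^{d}(\cut(\phi)\cap I)=\infty$ for every $d\in(0,1)$.
\end{Pro}

\begin{proof}
We identify $I$ with an interval of values of $x$. For $x\in I$, consider all backward calibrated curves ending at $x$. Let $\Xi(x)$ be the set of their labels $\xi(\gamma)$, and let $\ell(x)$ be the diameter of the set of their momenta $p_x(0)$.

By Proposition~\ref{pro:basic} and Lemma~\ref{lem:apriori}, the map $\Xi$ has nonempty values and a compact graph. The momenta $p_x(0)$ are supergradients of the restriction of $\phi$ to the line, which is a semiconcave function of one variable. Hence $\sum_{x\in I}\ell(x)<\infty$. We list the points where $\ell>0$ as $x_1,x_2,\dots$ and write $\ell_i=\ell(x_i)$.

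Fix $d<d_1<1$, and choose $\theta\in(0,1)$ with $(1+3\theta)d_1<1$.

\smallskip
\emph{Step 1. For almost every $x\in I$ and all large $J$, we have $S_J\ge-\theta J$ on $\Xi(x)$.}

Divide $\R$ into intervals of length $\lambda^{-J}$. Call such an interval bad if it contains a point of $\Xi(I)$ at which $S_J<-\theta J$. For large $J$, Lemma~\ref{lem:lac}~(1) shows that $S_J\le-\theta J/2$ on every bad interval. By Lemma~\ref{lem:lac}~(2), there are at most $C\lambda^Je^{-cJ}$ bad intervals.

By \eqref{eq:compB}, the set of $x$ for which $\Xi(x)$ meets a given interval of the subdivision has diameter at most $C_1\omega(\lambda^{-J})\le CJ\lambda^{-J}$. So the exceptional set at level $J$ has measure at most $CJe^{-cJ}$. The Borel--Cantelli lemma gives the claim.

\smallskip
\emph{Step 2. For almost every $x\in I$, we have $|x-x_i|<\ell_i^{d_1}$ for infinitely many $i$.}

Let $x$ be an interior point of $I$ that satisfies Step 1 and is not one of the $x_i$. Fix $\xi\in\Xi(x)$, let $J$ be large, and put $k=\lceil3\theta J\rceil$. By Lemma~\ref{lem:lac}~(1) and (3), each of the intervals $[\xi-3\lambda^{-J},\xi]$ and $[\xi,\xi+3\lambda^{-J}]$ contains a closed interval of length at least $2\lambda^{-J-k}$ on which
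\[
S_{J+k}\ge-\theta J-6+\frac k2\ge\frac{\theta J}2-6>B .
\]
Here $B$ is the constant of Lemma~\ref{lem:second} for $Q=I$. By that lemma, these two intervals do not meet $\Xi(I)$.

Let $x'=x+2C_1\omega(3\lambda^{-J})$, which belongs to $I$ for large $J$, and let $\xi'\in\Xi(x')$. By \eqref{eq:compB}, $|\xi'-\xi|>3\lambda^{-J}$. Hence one of the two intervals, say $G$, separates $\xi$ from $\xi'$.

Consider the points of $[x,x']$ that have a label to the left of $G$, and those that have a label to the right of $G$. These two sets are closed and nonempty, and they cover $[x,x']$. So they have a common point $x^*$. Two calibrated curves end at $x^*$ with labels on opposite sides of $G$, and \eqref{eq:compA} gives
\[
\ell(x^*)\ge|G|/C_1\ge c\lambda^{-(1+3\theta)J}.
\]
On the other hand, $|x^*-x|\le CJ\lambda^{-J}$. By the choice of $\theta$, we get $|x^*-x|<\ell(x^*)^{d_1}$ for all large $J$. The points $x^*$ are different from $x$ and tend to $x$ as $J\to\infty$, so there are infinitely many of them.

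\smallskip
\emph{Step 3. Conclusion.}

By Step 2 the sequence $(x_i)$ is infinite, and $\ell_i\to0$. Put $r_i=\ell_i^{d_1/d}$. Then $\limsup_iB(x_i,r_i^d)$ has full measure in $I$. By Proposition~\ref{pro:mtp}, the set $Z=I\cap\limsup_iB(x_i,r_i)$ has infinite $\HH^d$ measure.

Let $x\in Z$. Along a subsequence, $|x-x_i|<r_i=o(\ell_i)$. If $x$ were not a cut point, Proposition~\ref{pro:cut}~(2) would give $\ell_i\le2C|x-x_i|$ for all $x_i$ near $x$. This is a contradiction, so $Z\subset\cut(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=4$ and let $H$ be given by \eqref{eq:H}. Statement (1) is Lemma~\ref{lem:unique}.

Let $U$ be open and nonempty. Choose $q_0\in U\setminus\sing(\phi)$ with $z\notin\pi\Z$ and $t\notin a\Z$. Exactly one backward calibrated curve ends at $q_0$, and by symmetry we may assume that it is positive. Negative curves satisfy $-Ce^{s/2}\le z(s)<0$ by Lemma~\ref{lem:apriori}, so a limit of negative curves that ends at $q_0$ would be negative. By Proposition~\ref{pro:basic}~(4), there is therefore a closed coordinate box around $q_0$, contained in $U$, such that all backward calibrated curves ending in it are positive.

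Proposition~\ref{pro:slice} applies to every segment of this box parallel to the $x$-axis. By Proposition~\ref{pro:eil}, $\HH^{3+d}(\cut(\phi)\cap U)=\infty$ for all $d\in(0,1)$. This proves (3). In particular $\cut(\phi)$ is dense, and (2) follows.

For $n>4$, consider $M\times\T^{n-4}\ni(q,w)$ with the Hamiltonian $H+\frac12|p_w|^2$. As in Lemma~\ref{lem:unique}, a weak KAM solution is constant on $\{z=0\}\times\{w\}$ for each $w$. These constants agree, because passing from $w$ to $w'$ in time $T$ costs $O(1/T)$. Hence \eqref{eq:rep} holds on the product, and the solution is $(q,w)\mapsto\phi(q)$ up to a constant. By Proposition~\ref{pro:cut}~(2), its cut locus is $\cut(\phi)\times\T^{n-4}$. Statements (2) and (3) follow.
\end{proof}

\begin{Rem}
Since $W>0$, the metric $2Wg$ is an analytic Riemannian metric on $M$. On the infinite cyclic cover where $t$ is defined, $u=\phi+t/\eps$ solves the eikonal equation $|Du|_{2Wg}=1$. So the phenomenon already occurs for geodesics of a periodic analytic metric, when the source of the distance is at infinity.
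\end{Rem}

The four-dimensional example can be placed inside any manifold of larger dimension.

\begin{Cor}\label{cor:any}
Every closed connected manifold $M'$ of dimension $n\ge5$ carries a smooth Tonelli Hamiltonian whose weak KAM solution is unique up to constants and has a cut locus of Hausdorff dimension $n$.
\end{Cor}

\begin{proof}
The closed orientable $3$-manifold $N$ embeds in $\R^5$ \cite{Hirsch}. Its normal bundle is trivial, since it is an oriented plane bundle with zero Euler class. The boundary of a tubular neighborhood is then a two-sided copy of $M=N\times(\R/\pi\Z)$ in $\R^5$. Hence $M\times\mathbb B$ embeds in $M'$, where $\mathbb B$ is the closed unit ball of $\R^{n-4}$.

On $M\times\mathbb B\ni(q,w)$ consider
\[
L'=\tfrac12|\dot q-\partial_t|_g^2+\tfrac12|\dot w|^2+V(q)+8|w|^2 .
\]
Extend the metric, the vector field and the potential smoothly to $M'$, keeping the potential positive outside $M\times\mathbb B$. The proof of Lemma~\ref{lem:unique} shows that the weak KAM solution $\phi'$ is unique up to constants and is given by \eqref{eq:rep} with $L'$.

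A curve on $(-\infty,0]$ that is not contained in $M\times\mathbb B$ has action at least $\int_0^14r\,dr=2$. Among curves contained in $M\times\mathbb B$, the minimal action is $\phi(q)+2|w|^2$. Since $\phi\le1$, we get $\phi'=\phi(q)+2|w|^2$ for $|w|<\frac12$. By Proposition~\ref{pro:cut}~(2), $\cut(\phi')$ contains $\cut(\phi)\times\{|w|<\frac12\}$.
\end{proof}

\section{Mechanical Hamiltonians on arbitrary manifolds}

In this section $(M,g)$ is any closed connected smooth Riemannian manifold of dimension $n\ge2$, and $o\in M$.

\begin{The}\label{thm:smooth}
There is $V\in C^\infty(M)$, with $V(o)=0$ and $V>0$ elsewhere, such that the weak KAM solution $\phi$ of $H(q,p)=\frac12|p|_g^2-V(q)$ is unique up to constants and has the following properties.
\begin{enumerate}
\item $\sing(\phi)$ is dense and $\cut(\phi)$ is residual in $M$.
\item For every nonempty open $U\subset M$, the measure $\HH^{n-1}$ is not $\sigma$-finite on $\cut(\phi)\cap U$. In particular this set is not countably $\HH^{n-1}$-rectifiable.
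\end{enumerate}
\end{The}

\subsection{A space of flat potentials}

Let $r$ be the distance from $o$. Fix $r_0$ smaller than the injectivity radius at $o$, and let $(r,\vartheta)$, $\vartheta\in\mathbb S^{n-1}$, be geodesic polar coordinates. Choose a smooth function $\nu_0$ on $M$, positive outside $o$, with $\nu_0=e^{-1/r}$ for $0<r\le r_0$. Put $\Phi(r)=\int_0^re^{-1/u}\,du$.

Let $X$ be the space of all $w\in C^\infty(M\setminus\{o\})$ such that $r^{3k}|\nabla^kw|\to0$ as $r\to0$, for every $k\ge0$. With the seminorms $\sup r^{3k}|\nabla^kw|$ it is a Fr\'echet space, and the functions that vanish near $o$ are dense in it. For $w\in X$ set
\[
\nu_w=\nu_0e^w,\qquad V_w=\tfrac12\nu_w^2,\qquad H_w=\tfrac12|p|_g^2-V_w .
\]
Then $V_w$ extends smoothly by $0$ to $o$, the map $w\mapsto V_w$ is continuous from $X$ to $C^\infty(M)$, and $c[H_w]=0$.

Let $d_w(q,q')$ be the infimum of $\int\nu_w|\dot\gamma|$ over curves from $q$ to $q'$. As a function on $M\times M$ with the uniform norm, $d_w$ depends continuously on $w$.

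\begin{Lem}\label{lem:jacobi}
Up to constants, the only weak KAM solution for $H_w$ is $\phi_w=d_w(o,\cdot)$. Along a backward calibrated curve we have $|\dot\gamma|=\nu_w$, $\frac d{ds}\phi_w(\gamma)=\nu_w|\dot\gamma|$, and $\gamma(s)\to o$ as $s\to-\infty$.
\end{Lem}

\begin{proof}
Let $\phi$ be a solution with $\phi(o)=0$. Since $|D\phi|\le\nu_w$ almost everywhere, $\phi\le d_w(o,\cdot)$. A backward calibrated curve has zero energy, so $|\dot\gamma|=\nu_w$ and $L=\nu_w^2=\nu_w|\dot\gamma|$ along it. Its action is finite, so $\gamma(s_k)\to o$ for some $s_k\to-\infty$. Hence $\phi(\gamma(0))\ge d_w(o,\gamma(0))$. Finally, $\phi(\gamma(s))$ is monotone, so it tends to $0$, and $\gamma(s)\to o$.
\end{proof}

It follows that a backward calibrated curve spends a uniformly bounded time in $\{\phi_w\ge c\}$, for each $c>0$.

\subsection{Creating a separating shock}

A \emph{continuum} is a compact connected set. We say that two points $q,q'$ are \emph{$w$-transverse} if
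\[
|\phi_w(q)-\phi_w(q')|<d_w(q,q').
\]
Such points do not lie on a common calibrated curve. The next lemma shows that a small perturbation separates transverse points by singularities.

\begin{Lem}\label{lem:ridge}
Let $k\in\N$, let $B_+,B_-\subset M\setminus\{o\}$ be closed balls, and let $w\in X$ vanish near $o$. Suppose that every pair in $B_+\times B_-$ is $w$-transverse. Then there are $w'\in X$ arbitrarily close to $w$ such that every continuum $K\subset\{r\ge1/k\}$ that meets both $B_+$ and $B_-$ contains a point of $\sing(\phi_{w'})$.
\end{Lem}

\begin{proof}
Choose $r_1<\min\{r_0,1/k\}$ such that $w=0$ on $\{r\le r_1\}$ and $B_\pm\subset\{r>r_1\}$. Then $\phi_w=\Phi(r)$ for $r\le r_1$, and $\phi_w>\Phi(r_1)$ elsewhere. So a backward calibrated curve ending in $B_\pm$ consists of a radial geodesic in $\{r\le r_1\}$, followed by an arc outside this ball.

Let $\Theta_\pm\subset\mathbb S^{n-1}$ be the sets of directions of these radial geodesics. They are compact by Proposition~\ref{pro:basic}~(4). They are also disjoint. Indeed, two curves with the same direction lie on one orbit of the Hamiltonian flow, so the endpoint of one lies on the other, against transversality. Choose a smooth function $\psi$ on $\mathbb S^{n-1}$ that has $0$ as a regular value and satisfies $\pm\psi>0$ on $\Theta_\pm$.

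Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. For small $\delta>0$ define
\[
\beta=\delta^{1/2}\chi\Bigl(\frac{r-\delta}{\delta^3}\Bigr)\chi\Bigl(\frac{\psi(\vartheta)}{\delta^2}\Bigr),\qquad w'=w+\beta .
\]
We have $|\nabla^j\beta|\le C_j\delta^{1/2-3j}$, so $w'\to w$ in $X$ as $\delta\to0$. Write $\phi'=\phi_{w'}$ and $\mu=e^{-1/\delta}$. Note that $\phi'\ge\phi_w$, and that $\nu_0\asymp\mu$ on $\{|r-\delta|\le2\delta^2\}$. The constants below do not depend on $\delta$.

We first claim that
\begin{align}
\Phi(\delta)\le\phi'&\le\Phi(\delta)+C\mu\delta^{7/2}&&\text{on }\{r=\delta\},\label{eq:u1}\\
\phi'&\le\Phi(\delta+\delta^2)+C\mu\delta^4&&\text{on }\{r=\delta+\delta^2\}.\label{eq:u2}
\end{align}
Radial paths give \eqref{eq:u1}. For \eqref{eq:u2}, observe that any direction $\vartheta$ is within $C\delta^2$ of a direction $\vartheta'$ with $|\psi(\vartheta')|\ge3\delta^2$, because $0$ is a regular value. Follow the ray $\vartheta'$ up to $r=\delta+3\delta^3$. Then move the direction at a constant rate from $\vartheta'$ to $\vartheta$, while $r$ increases to $\delta+\delta^2$. This path stays in $\{\beta=0\}$. On its second part the ratio of tangential to radial speed is at most $C\delta$. By the Gauss lemma, the extra cost is at most $C\mu\delta^2\cdot\delta^2$, which proves \eqref{eq:u2}.

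Divide the sphere $\{r=\delta\}$ into
\[
A_\pm=\{r=\delta,\ \pm\psi\ge\delta^2\},\qquad A_0=\{r=\delta,\ |\psi|<\delta^2\}.
\]
Let $\gamma$ be backward calibrated for $\phi'$ and end in $\{r>r_1\}$. It crosses this sphere. We show that, for small $\delta$, it meets exactly one of $A_+$ and $A_-$.

Suppose first that $\gamma$ passes through a point of $A_0$. On a ball of radius $c\delta^3$ around that point we have $\beta=\delta^{1/2}$. Let $q$ be a later point of $\gamma$ with $r(q)=\delta+\delta^2$. Integrating along $\gamma$ up to $q$,
\[
\phi'(q)=\int\nu_w|\dot\gamma|+\int(\nu_{w'}-\nu_w)|\dot\gamma|\ge\Phi(\delta+\delta^2)+c\mu\delta^{7/2}.
\]
This contradicts \eqref{eq:u2}.

Suppose next that $\gamma$ meets both $A_+$ and $A_-$. These sets are at distance at least $c\delta^3$ from each other. Hence the values of $\phi'$ at the two meeting points differ by at least $c\mu\delta^3$. This contradicts \eqref{eq:u1}.

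Now let $K$ be as in the statement. Let $K_\pm$ be the set of points of $K$ at which there ends a backward calibrated curve for $\phi'$ that meets $A_\pm$. These two sets are closed, by Proposition~\ref{pro:basic}~(4) and the remark after Lemma~\ref{lem:jacobi}, and they cover $K$.

For small $\delta$, a backward calibrated curve for $\phi_w$ that ends in $B_\pm$ avoids the support of $\beta$. Thus $\phi'=\phi_w$ along it, and it is calibrated for $\phi'$ as well. It meets $A_\pm$, so $K\cap B_\pm\subset K_\pm$.

Since $K$ is connected, $K_+$ and $K_-$ have a common point. Two different backward calibrated curves end there, so this point is singular by Proposition~\ref{pro:basic}~(3).
\end{proof}

\subsection{Non-rectifiability of the cut locus}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix a countable family of closed balls in $M\setminus\{o\}$ whose interiors form a base of the topology. Write $\tau_w$ for the cut time function of $\phi_w$. For balls $B_\pm$ in the family and $k\in\N$, define two subsets of $X$:
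\begin{itemize}
\item $\mathcal O$ is the set of $w$ for which every pair in $B_+\times B_-$ is $w$-transverse;
\item $\mathcal N$ is the set of $w$ for which some continuum in $\{r\ge1/k\}\cap\{\tau_w\ge1/k\}$ meets both $B_+$ and $B_-$.
\end{itemize}

The set $\mathcal O$ is open, by the continuity of $d_w$. The set $\mathcal N$ is closed. To see this, let $w_j\to w$ with $w_j\in\mathcal N$. The corresponding continua have a subsequence that converges to a continuum in the Hausdorff metric. The calibrated curves on $[0,1/k]$ that start from their points are extremals with bounded speed, so they subconverge to calibrated curves for $\phi_w$.

Every nonempty open subset of $\mathcal O$ contains a function that vanishes near $o$. By Lemma~\ref{lem:ridge} and \eqref{eq:incl}, it then contains a function outside $\mathcal N$. Hence $\mathcal O\cap\mathcal N$ is nowhere dense. By Baire's theorem, some $w\in X$ belongs to none of the countably many sets $\mathcal O\cap\mathcal N$. Put $V=V_w$ and $\phi=\phi_w$. By construction,
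\begin{equation}\label{eq:key}
\inf_K\tau_\phi=0\quad\text{for every continuum $K\subset M\setminus\{o\}$ containing a $w$-transverse pair.}
\end{equation}

Let $U$ be open and nonempty, and let $q_0\in U\setminus\{o\}$ be a point of differentiability of $\phi$. Since $n\ge2$, there are normal coordinates at $q_0$ with $\partial_1\phi(q_0)=0$. By the upper semicontinuity of $D^+\phi$, there is a small closed cube $Q\subset U\setminus\{o\}$ around $q_0$ such that
\[
|\phi(q)-\phi(q')|\le\tfrac13\nu_w(q_0)|q-q'|,\qquad d_w(q,q')\ge\tfrac12\nu_w(q_0)|q-q'|
\]
whenever $q,q'\in Q$ differ only in the first coordinate. Distinct points of this kind are therefore $w$-transverse.

Let $I$ be any segment of $Q$ parallel to the first axis. By \eqref{eq:key}, the closed sets $I\cap\{\tau_\phi\ge1/k\}$ contain no subsegment. So $\cut(\phi)\cap I$ is residual in $I$, and in particular uncountable.

If $\HH^{n-1}$ were $\sigma$-finite on $\cut(\phi)\cap Q$, then Proposition~\ref{pro:eil} with $d=0$ would show that $\cut(\phi)\cap I$ is countable for almost every such segment. This proves (2). In particular $\cut(\phi)$ is dense, and (1) follows.
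\end{proof}

\begin{Rem}
In both theorems $\sing(\phi)$ is still countably $(n-1)$-rectifiable. The excess size of the cut locus comes entirely from cut points at which $\phi$ is differentiable. The cut time function is positive almost everywhere and vanishes on a residual set, so the equivalent closedness conditions of \cite[Theorem 3.5]{CCHW} all fail.
\end{Rem}

\end{document}
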